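# Power Laws for Chaotic Synchronization Under Information Constraints and Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** The smallest limit synchronization error $Q$ is evaluated for smooth Lurie systems subject to noise of level $d$ and coupled through a channel of rate $R$. We treat the whole range between the topological entropy $h$ and the restoration entropy $H$ of the drive system, for arbitrary causal coders and without hyperbolicity assumptions. It is shown that $Q$ lies between two explicit fractional powers of $d$. For dissipative forced planar oscillators, and for volume-contracting three-dimensional flows without equilibria, the exact law $Q=d^{R/H+o(1)}$ is established. In any dimension the exponent $(R-h)/(H-h)$ is attained for rates close to $h>0$, and a hyperchaotic example shows that it cannot be increased. The results are applied to Duffing oscillators.

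## I. Introduction

Synchronization of chaotic oscillators [1,2] requires a flow of information from the drive system to the response system. In [3,4] this flow was related to the entropy of the drive, and precision was traded against delay and anticipation. Fradkov, Andrievsky and Evans [5] studied observer-based synchronization of Lurie systems. They found that coders with one-step memory give a limit synchronization error (LSE) of order $1/R$, where $R$ is the transmission rate. Later schemes make the error decay exponentially [6], or keep it bounded under disturbances [7,8], if $R$ is large enough.

Meanwhile, control theory has identified two critical rates. Without noise, every fixed accuracy can be maintained when $R$ exceeds the topological entropy $h$, and this fails for $R<h$ [9–11]; see [12] for prescribed exponential convergence. The error can be kept proportional to the initial uncertainty when $R$ exceeds the restoration entropy $H\ge h$ of Matveev and Pogromsky, and this fails for $R<H$ [13,14]. The equality $h=H$ appears to be exceptional [15]. However, for $h<R<H$ these results give no estimate of the error caused by persistent noise.

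In this paper such estimates are obtained. For noise level $d\to0$ we show that the optimal LSE satisfies
$$d^{\gamma_++o(1)}\le Q\le d^{\gamma_--o(1)},\qquad 0<\gamma_-\le\gamma_+<1,$$
with explicit exponents given in Sec. V. Thus the floor $1/R$ of [5] is removed at every rate above $h$, while every rate below $H$ amplifies the noise by a power of $1/d$. For two standard classes of low-dimensional chaotic systems the exact exponent is $R/H$.

It was pointed out in [5] that transmission near the entropy needs long codewords, during which an unstable trajectory escapes. Our coder gains the necessary time by sending forecasts, in the spirit of the anticipation in [4]. Noise limits the forecast horizon and also creates new distinguishable trajectories. The main task is to count these trajectories, which is done with Yomdin's theory [16–18] and a covering argument of Vitushkin type [19].

## II. Description of the synchronization system

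The drive system is
$$\dot x=Ax+\varphi(Cx,t)+w(t),\qquad y=Cx+v(t),\tag{1}$$
where $x\in\mathbb R^n$ and $y$ is the measured scalar or vector output. The pair $(A,C)$ is observable. The function $\varphi$ is $C^\infty$ and is either independent of $t$ or periodic, with the period taken as the unit of time. The noises are arbitrary measurable functions with $|w|,|v|\le d$. Distances are measured in the maximum norm, logarithms are binary, and $c$ denotes various positive constants.

Let $f^t$ be the map $x(0)\mapsto x(t)$ for $w=0$, and let $f=f^1$. We assume that $x(0)$ lies in a compact set $K$ with $f(K)\subset\operatorname{int}K$. For small $d$ the state is then within $O(d)$ of $f(K)$ at all positive integer times.

Write $\omega_j$ for the product of the $j$ largest singular values of a matrix, and put
$$\Lambda_j=\lim_{t\to\infty}\frac1t\log\max_{x\in K}\omega_j(Df^t(x)),\qquad \lambda=\Lambda_1,\qquad H=\max(0,\Lambda_1,\dots,\Lambda_n).\tag{2}$$
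The number $\Lambda_j$ is also the supremum, over ergodic measures on $K$, of the sum of the $j$ largest Lyapunov exponents [20]. If $K$ is the closure of its interior, $H$ is the restoration entropy [13, Theorem 11].

Let $h$ be the topological entropy of $f$ on $K$, and assume $h<R<H$. Let $k$ be the largest $j$ with $\Lambda_j\ge0$, so that volumes of dimension above $k$ contract. Note that $0<H\le k\lambda$.

The channel delivers one bit every $1/R$ time units. Each bit is a function of past measurements, and the response state $\hat x(t)$ is a function of the bits received by time $t$. The optimal LSE is
$$Q(R,d)=\inf\ \limsup_{t\to\infty}\ \sup_{x(0),w,v}|x(t)-\hat x(t)|.\tag{3}$$
The infimum is over all such schemes, which may depend on the model, on $R$ and on $d$.

We place the observer of [5] at the transmitter:
$$\dot\xi=A\xi+\varphi(y,t)+\Gamma(y-C\xi),\qquad \xi(0)=0,\tag{4}$$
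where $A-\Gamma C$ is Hurwitz. The difference $x-\xi$ obeys a stable linear equation with input $O(d)$. Hence $|x-\xi|=O(d)$ after a transient whose length does not depend on the trajectory.

## III. Coding procedure

*Scales.* Take the sampling period $m=\lceil(\log(1/d))^{2/3}\rceil$, and put $g=f^m$ and $x_i=x(im)$. By Gronwall's inequality, $|x_{i+1}-g(x_i)|\le\delta$, where $\delta=2^{cm}d=d^{1-o(1)}$. Derivatives of $g$ of any fixed order are bounded by $2^{O(m)}$ on $K$.

Fix a target exponent $\gamma\in(0,1)$ and a small $\eta<\min(\gamma,1/3)$, and set
$$L=\log\frac1\delta,\qquad \varepsilon=\delta^\gamma,\qquad \rho=\delta^\eta,\qquad \tau=\frac{(1-\gamma)L}{\lambda}.$$
Thus $\delta\ll\varepsilon\ll\rho$, $m=o(L)$ and $L/m=o(m)$.

For quantities related to $N$ steps, of duration $T=mN$, we write $X\lesssim Y$ if
$$\log X\le\log Y+\kappa(T+L),\qquad \kappa=O(\eta)+o(1).$$
Here $o(1)$ refers to $d\to0$ with $\eta$ fixed, uniformly in $T$. In particular, a constant factor per step is negligible.

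A *chain* is a sequence with $\operatorname{dist}(z_i,f(K))=O(\rho)$ and $|z_{i+1}-g(z_i)|=O(\delta)$. The samples $x_i$, $i\ge1$, form a chain. The implied constants will be enlarged a bounded number of times, which affects none of the estimates.

By (2), $\|Dg\|\le2^{(\lambda+o(1))m}$ on $K$. Hence two chains that start $O(a)$ apart, where $\delta\le a\le\rho$, satisfy
$$|z_i-z_i'|\le ca\,2^{(\lambda+o(1))im}\tag{5}$$
as long as the right-hand side is $O(\rho)$.

*Records.* Fix a starting index late enough that all forecasts below are made after the observer transient. A *record* is a finite sequence of points $q_i\in\varepsilon\mathbb Z^n$, beginning at this index, such that some trajectory of (1) has $|q_i-x_i|\le\varepsilon$ for all $i$.

Let $W_u(T)$ be the number of ways to extend a record $u$ by $N=T/m$ points. Let $W(T)$ be its maximum over records of duration at least $c_0L$, with $c_0$ specified in Sec. IV. Suppose that for some $R_0<R$ and all small $\eta$,
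$$W(T)\lesssim2^{R_0(T+\tau)}.\tag{6}$$

*Forecast.* Choose $R_1\in(R_0,R)$ and the horizon $\theta=m\lceil R_1\tau/(Rm)\rceil$. At time $im-\theta$ the coder computes $f^\theta(\xi(im-\theta))$ and rounds it to the nearest $q_i\in\varepsilon\mathbb Z^n$. By (5), the error before rounding is at most
$$\delta\,2^{(R_1/R+o(1))(1-\gamma)L}\le\varepsilon/2 .$$
The points $q_i$ therefore form a record.

*Codewords.* We use weights of the kind familiar from constrained coding. Put $B=R_0\tau+\kappa L$. Take $\eta$, and then $d$, so small that $\kappa<(R_1-R_0)/2$, $R_1m+1<Rm$ and $m+(B+2)/R\le\theta$. By (6), for small $d$,
$$Z(u)=\sum_{N\ge0}2^{-R_1mN}W_u(mN)\in[1,2^{B+1}].$$
Moreover, $Z(u)=1+2^{-R_1m}\sum_{u'}Z(u')$, where $u'$ runs over the one-point extensions of $u$. By Kraft's inequality, these extensions admit a prefix code with lengths
$$\lceil R_1m+\log Z(u)-\log Z(u')\rceil .$$
The logarithms telescope, so any $N$ consecutive codewords contain at most $(R_1m+1)N+B+1$ bits.

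The codewords are sent in order through a queue. The receiver knows their arrival times and recognizes their ends, so it can discard filler bits sent while the queue is empty. If the codeword of $q_i$ is the $N$th of a busy period, it is delivered by the time
$$im-\theta-(N-1)m+\frac{(R_1m+1)N+B+2}{R}\le im .$$
The first $\lceil c_0L/m\rceil+1$ points are sent with a fixed-length code. Since $R_1m+1<Rm$, the resulting backlog is cleared after a time that does not depend on the trajectory.

*Response system.* The receiver sets $\hat x(im)=q_i$ and runs a noise-free copy of (1) until the next sample. Its error is at most $2^{O(m)}\varepsilon$. We have proved that
$$\text{(6) with }R_0<R\quad\Longrightarrow\quad Q(R,d)\le d^{\gamma-o(1)}.\tag{7}$$

## IV. Evaluation of the transmission rate

We now find the values of $R_0$ for which (6) holds. An *$a$-cell* is a half-open cube of the grid of step $a$, and $\mathcal N_a(E)$ is the number of $a$-cells that meet a set $E$. The *$a$-word* of a chain $z_0,\dots,z_N$ is the sequence of cells containing $z_1,\dots,z_N$.

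*Local expansion.* On a cube of side $O(a)$, where $\delta\le a\le\rho$, the map $g$ is affine up to an error $2^{O(m)}a^2\le a$. The $O(\delta)$-neighborhood of the image therefore meets at most $c\max(1,\omega_1,\dots,\omega_n)\le2^{(H+o(1))m}$ $a$-cells. So, for chains starting in such a cube,
$$\#\{a\text{-words}\}\le2^{(H+o(1))T}.\tag{8}$$
This estimate has no error term proportional to $L$.

*Coarse words.* We use Yomdin's reparametrization theorem in the following form [16–18]. For every $\eta>0$ there are $r_0,c>0$ such that each Bowen ball
$$\{x':|f^s(x')-f^s(x)|\le r_0,\ s=0,\dots,t\},\qquad x\in K,$$
is covered by the images of at most $c2^{\eta t}$ maps $\psi:[0,1]^n\to\mathbb R^n$ for which all $f^s\circ\psi$, $s\le t$, are 1-Lipschitz. To pass to a compact manifold, one cuts off the vector field far from $K$.

The set $K$ is covered by $c2^{(h+\eta)t}$ Bowen balls. Subdividing $[0,1]^n$, we obtain $c2^{(h+2\eta)t}\rho^{-n}$ orbits that approximate every orbit from $K$ within $\rho$ up to time $t$. A similar use of the theorem appears in [21].

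Split a chain into at most $1+3\lambda T/L$ pieces of duration at most $L/(2\lambda)$. By (5), each piece stays within $\delta^{1/2-o(1)}\le\rho$ of a true orbit. Multiplying the counts for the pieces shows that all chains together have $\lesssim2^{hT}$ $\rho$-words.

If the chains start in one cube of side $O(a)$, $\delta\le a\le\rho$, then by (5) they stay within $O(\rho)$ of each other until the time $\log(\rho/a)/(\lambda+\eta)$. For such chains
$$\#\{\rho\text{-words}\}\lesssim2^{h(T-\lambda^{-1}\log(1/a))_+},\tag{9}$$
where $s_+=\max(s,0)$.

*A covering inequality.* Let $E\subset\mathbb R^D$ be compact. Suppose that $E$, and each section obtained by fixing some coordinates, has at most $\nu$ connected components. Let $\pi_J$ be the projection onto the coordinates in $J\subset\{1,\dots,D\}$. Then
$$\mathcal N_a(E)\le4^D\nu\sum_Ja^{-|J|}\operatorname{vol}(\pi_JE),\tag{10}$$
where the volume is $|J|$-dimensional and the term with $J=\emptyset$ equals 1.

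The proof is a variant of the argument in [19]. Shift the grid uniformly at random. In each closed cube that meets $E$, choose a face of least dimension that meets $E$. The relative boundary of this face misses $E$, so the face contains a whole component of the section of $E$ by its affine hull. Hence each hull carries at most $\nu$ chosen faces.

The mean number of hulls that fix the coordinates $J$ and meet $E$ is $a^{-|J|}\operatorname{vol}(\pi_JE)$. A face belongs to at most $2^D$ cubes, and a cube meets at most $2^D$ cells of the original grid. This proves (10).

*Polynomial models.* Consider the chains passing through given closed cubes $U_0,\dots,U_N$ of side $O(\rho)$. Let $p_i$ be the Taylor polynomial of $g$ of degree $r=\lceil2/\eta\rceil$ at the center of $U_i$. On $U_i$ it approximates $g$ and $Dg$ within $\delta$. The set
$$P=\{z:\ z_i\in U_i,\ |z_{i+1}-p_i(z_i)|\le c\delta\}$$
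contains the given chains and itself consists of chains.

Replace each inequality $F\ge0$ defining $P$ by an equation $F=s^2$ with a new variable $s$. This represents $P$ as a projection of an algebraic set in at most $5n(N+1)$ variables. By Milnor's theorem [22], equations of degree at most $r$ in $D$ variables define a set with at most $r(2r-1)^{D-1}$ components, however many equations there are. Consequently, (10) applies to every image of $P$ under a polynomial map of degree at most $r$, with
$$\nu=(2r)^{5n(N+1)}.$$

*Uncertainty of the current state.* Suppose that the cubes $U_i$ have side $O(a)$, where $a=\varepsilon$ or $a=\rho$. Suppose also that either $T\ge c_0L$, or $U_0$ is a closed $\delta$-cell. We claim that the set $E$ of endpoints of the chains satisfies
$$\mathcal N_\delta(E)\le2^{o(L)}(a/\delta)^k.\tag{11}$$

Choose $\beta>0$ with $\Lambda_j<-2\beta$ for all $j>k$, and put $c_0=n/\beta$. Keeping only the last steps, we may assume that $N\le\lceil c_0L/m\rceil$. Then $\log\nu=O(L/m)=o(m)$.

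Let $E_i$ be the set of endpoints of the polynomial model for $U_0,\dots,U_i$. Apply (10) at scale $\delta$ to $p_i(E_i)$. This set has diameter at most $2^{O(m)}a$, so the terms with $|J|\le k$ are at most $2^{O(m)}(a/\delta)^k$.

Now let $|J|=j>k$. On a $\delta$-cell the map $p_i$ is affine up to an error $2^{O(m)}\delta^2$. The projected image of the cell thus has volume at most
$$c\delta^j\big(2^{(\Lambda_j+o(1))m}+2^{O(m)}\delta\big)\le2^{-2\beta m}\delta^j .$$
Since $E_{i+1}$ lies within $O(\delta)$ of $p_i(E_i)$, we obtain
$$\mathcal N_\delta(E_{i+1})\le2^{-\beta m}\mathcal N_\delta(E_i)+2^{O(m)}(a/\delta)^k .$$
Initially $\mathcal N_\delta(E_0)\le2^{nL}$ in the first case, and $\mathcal N_\delta(E_0)\le2^n$ in the second. Iteration gives (11).

*The general case.* Fix a record of duration at least $c_0L$, and give its last point the index 0. Its final segment of that duration confines the trajectory to cubes of side $2\varepsilon$. Append to these cubes the closed cells of a possible future $\rho$-word $\sigma$. Let $P_\sigma$ be the projection of the resulting polynomial model onto $(z_1,\dots,z_N)$.

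Each $\varepsilon$-word accounts for at most $3^{nN}$ extensions of the record. By (10), the number of extensions is therefore
$$\lesssim\sum_J\sum_\sigma\varepsilon^{-|J|}\operatorname{vol}(\pi_JP_\sigma).\tag{12}$$
The number $2^{nN}$ of sets $J$ is negligible. By (11) and (8),
$$\mathcal N_\delta(P_\sigma)\lesssim(\varepsilon/\delta)^k2^{HT}.$$
The volume of $\pi_JP_\sigma$ is at most 1, and it is also at most $\delta^{|J|}\mathcal N_\delta(P_\sigma)$. Since $\min(1,X)\le X^\gamma$ and $\varepsilon=\delta^\gamma$, the dimension $|J|$ cancels:
$$\varepsilon^{-|J|}\operatorname{vol}(\pi_JP_\sigma)\le\mathcal N_\delta(P_\sigma)^\gamma .$$
Counting the words $\sigma$ by (9) with $a=\varepsilon$, we arrive at
$$W(T)\lesssim2^{(1-\gamma)h(T-\gamma L/\lambda)_++\gamma HT+\gamma(1-\gamma)kL}.\tag{13}$$
Also, $W(T)\lesssim2^{HT}$ by (8). To combine these two bounds, put
$$\mu=\frac{k\lambda-h}{H-h}\ge1,\qquad T_*=\frac{\gamma\mu L}{\lambda},\qquad R_\gamma=(1-\gamma)h+\gamma H .$$
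For $T\ge T_*$ the exponent in (13) equals $HT_*+R_\gamma(T-T_*)$. For $T\le T_*$ we use the exponent $HT$. Both are at most $R_0(T+\tau)$ when $R_0\ge R_\gamma$ and $R_0\ge HT_*/(T_*+\tau)$. Hence (6) holds with
$$R_0=\max\Big\{(1-\gamma)h+\gamma H,\ \frac{\gamma\mu H}{1-\gamma+\gamma\mu}\Big\}.\tag{14}$$

*Systems that contract areas.* Let $k=1$, so that $H=\lambda$. We show that (6) then holds with
$$R_0=\max(h,\gamma H).\tag{15}$$

Fix $J$ in (12). Let $t_1\le\dots\le t_j$, $j=|J|$, be the sampling times to which its coordinates belong. The sum $\sum_\sigma\operatorname{vol}(\pi_JP_\sigma)$ is at most $\delta^j$ times the number of ways to choose $\sigma$ together with the $\delta$-cells that a point of $P_\sigma$ visits at these times. We make the choices gap by gap. Define
$$F(\Delta)=\begin{cases}H\Delta,&\Delta\le L/H,\\ L+h(\Delta-L/H),&\Delta>L/H.\end{cases}$$

Consider a gap of length $\Delta=t_{i+1}-t_i$ whose initial $\delta$-cell is already chosen.

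- If $\Delta\le L/H$, then (8) leaves at most $2^{(H+o(1))\Delta}$ choices, because a $\delta$-cell meets only boundedly many closed $\rho$-cells.
- If $\Delta>L/H$, then (9) leaves $\lesssim2^{h(\Delta-L/H)}$ choices for this part of $\sigma$. For each of them, (11) leaves $\lesssim2^L$ final $\delta$-cells. Here the error $\kappa(\Delta+L)$ is at most $(1+H)\kappa\Delta$.

In both cases there are at most $2^{F(\Delta)+O(\kappa)\Delta}$ choices. The errors thus add up to $O(\kappa)T$, regardless of the number of gaps.

At time 0 the chain lies in a cube of side $2\varepsilon$ and, by (11), in one of $\lesssim\varepsilon/\delta=2^{H\tau}$ $\delta$-cells. The same two arguments give $\lesssim2^{F(t_1+\tau)}$ choices up to time $t_1$. In the second argument we now use (9) with $a=\varepsilon$ and include the past cubes in (11). After $t_j$ there remain $\lesssim2^{h(T-t_j)}$ choices.

Each coordinate in $J$ contributes a factor $\delta/\varepsilon=2^{-(1-\gamma)L}$ to (12). On both branches of $F$,
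$$F(\Delta)-(1-\gamma)L\le\max(h,\gamma H)\,\Delta .$$
Multiplying over the gaps gives (15). The term with $J=\emptyset$ is $\lesssim2^{hT}$.

*Autonomous flows.* Formula (15) remains valid if (1) is autonomous, has no equilibrium in $K$, and $k=2$. In this case every ergodic measure has a zero exponent along the flow. Since $k=2$, it has at most one positive exponent, so again $H=\lambda$.

In each cube $U_i$ write a point as $f^\alpha(\zeta)$, where $\zeta$ lies on the hyperplane through the center orthogonal to the vector field. These charts extend to neighborhoods of fixed size, and they and their inverses have uniformly bounded derivatives. Since $g$ commutes with the flow, it takes the form
$$(\zeta,\alpha)\mapsto\big(G_i(\zeta),\ \alpha+S_i(\zeta)\big).$$
This triangular form gives both $\omega_j(DG_i)\le c\,\omega_j(Dg)$ and $\omega_j(DG_i)\le c\,\omega_{j+1}(Dg)$.

Build the polynomial models in these coordinates and project them onto the variables $\zeta_i$. The three estimates used in the count of gaps remain true:

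1. The proof of (11), applied to the maps $G_i$, gives the exponent 1 in place of $k$.
2. The current letter of $\sigma$ and the $\delta$-cell of $\zeta_i$ locate $z_{i+1}$ within $O(\rho)$. They leave $O(1)$ choices for the next letter and $2^{(H+o(1))m}$ for the $\delta$-cell of $\zeta_{i+1}$.
3. Estimate (9) with $a=\delta$ holds when only $\zeta_0$ is confined to a $\delta$-cell. Indeed, applying $f^{-\alpha_0}$ to a chain gives a chain starting at $\zeta_0$, and moves every point by $O(\rho)$.

Hence the number of pairs consisting of $\sigma$ and an $\varepsilon'$-word of $\zeta$ obeys the bound (6) with the rate (15). Here $\varepsilon'=2^{-cm}\varepsilon=\delta^{\gamma+o(1)}$.

For large $c$, the $\varepsilon'$-cell of $\zeta_i$ determines $S_i(\zeta_i)$ within $\varepsilon$. The $\varepsilon$-cell of $\alpha_i$ then leaves $O(1)$ choices for that of $\alpha_{i+1}$, apart from a factor $2^{O(m)}$ at the first step. The phases contribute a negligible factor, and (15) follows.

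## V. Bounds for the synchronization error

Upper bounds for $Q$ follow from (7) on solving $R_0<R$ for $\gamma$. We now derive a lower bound that holds for every scheme.

Fix $j$ with $\Lambda_j>R$ and a small $\eta>0$. Let $T$ be the largest integer with $d\,2^{(\lambda+\eta)T}\le d^\eta$. Suppose that a scheme has error at most $e$ on all trajectories from an integer time $s\ge2$ on.

There is a point $x_*\in f^s(K)$ with $\omega_j(Df^T(x_*))\ge2^{\Lambda_jT}$. Otherwise, submultiplicativity on the compact forward-invariant set $f^s(K)$ would contradict (2).

Follow a noise-free trajectory that arrives at $x_*$ at time $s$. A disturbance acting only on $[s-1,s]$ can replace $x_*$ by any $x_*+\zeta$ with $|\zeta|\le cd$. Restrict $\zeta$ to the span of the $j$ leading right singular vectors of $Df^T(x_*)$. Let $\pi$ be the orthogonal projection onto the image of this span, and put
$$\Phi(\zeta)=\pi f^T(x_*+\zeta).$$

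The orbits of $x_*$ and $x_*+\zeta$ stay $O(d^\eta)$ apart up to time $T$. Replace the $T$ one-step factors of the $j$th exterior power of $Df^T$ one at a time. The total change is at most
$$cTd^\eta\,2^{(\Lambda_j+o(1))T}=o(2^{\Lambda_jT}).$$
Hence $|\det D\Phi|\ge\frac12 2^{\Lambda_jT}$ for all admissible $\zeta$.

To control the overlaps of the image, we pass to a polynomial. Induction in the variational equations gives $\|D^lf^t\|\le c_l2^{l(\lambda+\eta)t}$ on $K$. So the Taylor polynomial $p$ of $\Phi$ of degree $r\ge(n+2)/\eta$ satisfies
$$|p-\Phi|=O(d^{n+2}),\qquad \|Dp-D\Phi\|=O(d^{n+1}).$$
As $\|D\Phi\|=O(1/d)$, we get $|\det Dp|\ge\frac14 2^{\Lambda_jT}$. By Bézout's theorem, $p$ takes each value at most $r^j$ times on this domain. Its image therefore has volume at least $cd^j2^{\Lambda_jT}$.

With $v=0$, all these trajectories produce the same bits up to time $s-1$. So $\hat x(s+T)$ takes at most $2^{R(T+1)+1}$ values, and that many balls of radius $c(e+d^2)$ cover the image of $p$. Comparing volumes yields
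$$e\ge c\,d\,2^{(\Lambda_j-R)T/j},\tag{16}$$
where $c$ depends neither on $s$ nor on the scheme.

Letting $\eta\to0$ in (16), and using (7), (14) and (15), we obtain the main result.

**Theorem.** *Under the assumptions of Sec. II, let $h<R<H$ and $\mu=(k\lambda-h)/(H-h)$. Then, as $d\to0$,*
$$d^{\gamma_++o(1)}\le Q(R,d)\le d^{\gamma_--o(1)},\tag{17}$$
*where*
$$\gamma_-=\min\Big\{\frac{R-h}{H-h},\ \frac{R}{R+\mu(H-R)}\Big\},\qquad \gamma_+=1-\max_j\frac{\Lambda_j-R}{j\lambda}\le1-\frac{H-R}{k\lambda}.$$
*If $k=1$, or if $k=2$ and the system is autonomous with no equilibrium in $K$, then*
$$Q(R,d)=d^{R/H+o(1)}.\tag{18}$$

The lower bound in (18) is (16) with $j=1$ and $\Lambda_1=\lambda=H$.

*Remark 1.* The first term of $\gamma_-$ is the smaller one exactly when $\mu(R-h)\le R$. This holds near $R=h$ if $h>0$, and on the whole interval if $\mu=1$. At the other end, both $1-\gamma_-$ and $1-\gamma_+$ are of order $H-R$. So the exponent of the noise gain $Q/d$ vanishes linearly at the restoration entropy.

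*Remark 2.* In [5] the supremum is taken outside the upper limit in time. This can only decrease (3), so the upper bounds persist. The lower bounds persist if $\bigcap_sf^s(K)$ is chain transitive. In that case $x_*$ can be chosen in this set, and the disturbance can return the state to it and repeat the construction indefinitely.

## VI. Synchronization of chaotic and hyperchaotic oscillators

*Duffing oscillators.* Consider the Lurie system
$$\dot x_1=x_2,\qquad \dot x_2=x_1-px_2-x_1^3+q\cos\Omega t,\qquad p>0,$$
with output $x_1$ and with noises as in (1). The function
$$V=\tfrac12x_2^2+\tfrac p2x_1x_2+\tfrac{p^2-2}{4}x_1^2+\tfrac14x_1^4$$
satisfies
$$\dot V=-\tfrac p2(x_2^2+x_1^4-x_1^2)+q(x_2+\tfrac p2x_1)\cos\Omega t .$$
A large sublevel set of $V$ can therefore serve as $K$. Areas contract by the factor $e^{-pt}$, so (18) holds for all parameter values and all $R\in(h,H)$, including those with homoclinic tangencies.

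The interval $(h,H)$ can be wide. Fix $\Omega$ and a ratio $q/p$ above the Melnikov threshold, and let $p\to0$. Then $h>0$ [23, Sec. 4.5], the set $K$ stays bounded, and the saddle periodic orbit keeps $H$ away from zero. The limit is an autonomous planar flow, so $h\to0$ by upper semicontinuity of entropy for $C^\infty$ maps [16]. Thus a chaotic oscillator can be synchronized with a power-law error at an arbitrarily small fraction of its restoration entropy.

*A hyperchaotic system.* We show that the exponent $(R-h)/(H-h)$ cannot be increased in general. Fix $\chi>0$, put $b=\chi+3$, and take the product of the following two systems, with $C=I$.

The first is a periodically forced system in $\mathbb R^3$. Its period map on a solid torus is the solenoid map
$$(\vartheta,z)\mapsto\big(2\vartheta,\ \tfrac12e^{i\vartheta}+2^{-b}e^{il\vartheta}z\big),\qquad |z|\le1 .$$
The image of the core circle is unknotted, and the integer $l$ can be chosen to match the framings. The map is then realized by an ambient isotopy, hence by a smooth periodic vector field.

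The second is a smooth planar flow whose attractor is a figure eight formed by two homoclinic loops. Near the saddle it is linear: $(u_1,u_2)\mapsto(2^{\chi t}u_1,2^{-bt}u_2)$. We take a thin trapping neighborhood of the figure eight, in which the only invariant measure sits at the saddle.

All invariant measures of the product have exponents $1,\chi,-b,-b,-b$. Hence $h=1$, $H=1+\chi$, $\lambda=\max(1,\chi)$ and $k=2$.

Suppose that the error is eventually below a small number $e$. Start the planar state on the local stable separatrix, and let the disturbance repeat the following cycle.

1. In one time unit it sets $u_1$ to any value in $[cd,2cd]$.
2. After free motion for the time $\chi^{-1}\log(1/d)+O(1)$, these values fill an interval whose length and distance from zero are of order one. At least $c/e$ of them are mutually $2e$-separated. At this moment $u_2=o(d)$.
3. In one more time unit the disturbance removes $u_2$. The state then follows the loop back to the local stable separatrix in bounded time.

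All cycles can be given the same length $T_d=\chi^{-1}\log(1/d)+O(1)$. Over $N$ cycles, the solenoid independently supplies $2^{NT_d}$ orbits separated by a fixed distance. All the resulting trajectories need different bit strings, so
$$(c/e)^N2^{NT_d}\le2^{RNT_d+O(1)}.$$
Letting $N\to\infty$ gives
$$Q(R,d)\ge c\,d^{(R-1)/\chi}=c\,d^{(R-h)/(H-h)}.\tag{19}$$

Every ratio $H/h>1$ occurs in this family. For $\chi=1$ we have $\mu=1$, and (17) and (19) give $Q=d^{(R-h)/(H-h)+o(1)}$ on the entire interval $h<R<H$. In particular, (18) can fail when there are two expanding directions.

## VII. Conclusions

Between the topological and the restoration entropy, the optimal synchronization error of a smooth Lurie system is bounded above and below by fractional powers of the noise level. For dissipative forced planar oscillators, and for volume-contracting three-dimensional flows without equilibria in the trapping region, the exponent is exactly $R/H$. For chaotic systems of these classes it stays away from zero as $R$ decreases to $h$. With two expanding directions it can vanish linearly, and $1/(H-h)$ is the exact worst-case slope.

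The bounds (17) do not coincide in general, and the exact exponent for Lorenz-type attractors containing equilibria is not determined here. The upper bounds use $C^\infty$ smoothness, so they cover smooth versions of Chua's circuit but not the piecewise-linear model of [5]. The estimates are asymptotic in $d$, and the coder enumerates records. Finding a computationally efficient coder with the same exponents remains open.
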